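# The conformal gap and finiteness theorems for Bach-flat four-manifolds via one harmonic function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Chang, Qing and Yang on Bach-flat four-manifolds. The gap theorem follows by estimating one integral from above and from below. This needs no Weyl bound, no ε-regularity and no limit of manifolds. In the finiteness theorem, the level sets of one harmonic function replace the bubble tree.

## 1. Introduction

Let $(M^4,g)$ be closed and connected, with scalar curvature $R$, trace-free Ricci tensor $E$ and Weyl tensor $W$. Put
$$\sigma_2=\tfrac1{24}R^2-\tfrac12|E|^2,\qquad \sigma=\int_M\sigma_2\,dv .$$
The number $\sigma$ is a conformal invariant, equal to $16\pi^2$ on the round sphere.

**Theorem A (gap).** *There is a universal $\varepsilon_0>0$ with the following property. If $(M,g)$ is Bach-flat, has positive Yamabe constant, and $\sigma>(1-\varepsilon_0)16\pi^2$, then it is conformally equivalent to the round $S^4$.*

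**Theorem B (finiteness).** *Given $a_0,\Lambda>0$, there are only finitely many diffeomorphism types of Bach-flat $(M,g)$ with positive Yamabe constant, $\sigma\ge a_0$ and $\int|W|^2\le\Lambda$.*

### Previous proofs

These are Theorems A and B of Chang–Qing–Yang [CQY], where $\varepsilon_0$ also depends on a bound for $\int|W|^2$. Their proofs use a neck theorem and a bubble tree. These in turn rest on the ε-regularity, volume growth and orbifold compactness theorems of Tian–Viaclovsky [TV1, TV2] and Anderson [An]. I know no earlier proof of Theorem B that avoids this theory.

The simplest earlier proof of Theorem A that I know is due to Li–Qing–Shi [LQS], who also removed the Weyl bound. They blow up a sequence of Yamabe metrics and extract a Ricci-flat limit, using curvature estimates and Cheeger–Gromov compactness. They show that the limit is flat by the theorems of Cheeger–Naber [CN] and Bando–Kasue–Nakajima [BKN]. A second limit and a separate rigidity lemma near the round metric finish the proof. One can replace [CN, BKN] by Ledoux's theorem [Le], but the other steps remain, and the argument gives no value for $\varepsilon_0$.

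### What is new

The statements are known; the proofs are new.

* The proof of Theorem A (§§2–3) works on one fixed manifold. It uses the Green function of the conformal Laplacian, a subcritical minimizer, integration by parts and Kuiper's theorem. It uses neither the solution of the Yamabe problem nor any regularity or compactness theory for metrics. It is effective: $\varepsilon_0$ can be computed by tracking the constants, which I have not done.
* The proof of Theorem B (§4) also uses Gursky's vanishing theorem for $b_1$ and textbook facts about manifolds of bounded curvature. It has no bubbles or orbifolds and quotes no upper bound for volume growth.

Theorem C of [CQY], an application to the $\sigma_2$ equation, is not treated here.

Several ideas are borrowed. The scalar-flat blow-up is Schoen's (see [LP]). The formula for $\int|\mathrm{Ric}|^2$ in (3) is due to Hang–Yang [HY, §5], and Lemma 1 is a divergence form of their identity. The tensor $S$ below comes from Colding's monotonicity formulas [Co]. Kim–Park [KP] use a ratio of Green functions to prove rigidity of Einstein four-manifolds, under pointwise hypotheses which they verify by compactness. The final gluing step in §4 follows Anderson–Cheeger [AC].

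We write $\Delta=\operatorname{div}\nabla$, and $A*B$ for a universal linear combination of contractions of $A\otimes B$.

## 2. The harmonic function

Assume that the Yamabe constant and $\sigma$ are positive. Then $L=-\Delta+R/6$ has a positive symmetric Green function, which we normalize by $LG_x=4\pi^2\delta_x$. With $r=\operatorname{dist}(x,\cdot)$, it satisfies (see [LP, §6])
$$\nabla^k(G_x-r^{-2})=O(r^{-1-k}),\qquad k\ge0. \tag{1}$$

**Lemma 1.** *Let $V=e^{-v}$ solve $LV=0$ on an open set of a Riemannian four-manifold. Put $\hat E=\mathrm{Ric}(V^2g)$ and*
$$\Xi=\big(\hat E+E-\tfrac14Rg\big)\nabla v-|\nabla v|^2\nabla v .$$
*Then $\operatorname{div}\Xi=\frac12|\hat E|^2+\sigma_2$.*

*Proof.* The metric $V^2g$ is scalar-flat, and $\Delta v=|\nabla v|^2-R/6$. Hence $\hat E=E+2T$, where
$$T=\nabla^2v+dv\otimes dv-\big(\tfrac12|\nabla v|^2-\tfrac1{24}R\big)g$$
is trace-free. The contracted Bianchi identity for $V^2g$, written in terms of $g$, is $\operatorname{div}\hat E=2\hat E(\nabla v,\cdot)$. The one for $g$ is $\operatorname{div}(E-\frac14Rg)=0$. Therefore
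$$\begin{aligned}
\operatorname{div}(\hat E\nabla v)&=\langle\hat E,T\rangle+\hat E(\nabla v,\nabla v),\\
\operatorname{div}\big((E-\tfrac14Rg)\nabla v\big)&=\langle E,T\rangle-E(\nabla v,\nabla v)-\tfrac14R|\nabla v|^2+\tfrac1{24}R^2,\\
-\operatorname{div}(|\nabla v|^2\nabla v)&=-2T(\nabla v,\nabla v)+\tfrac14R|\nabla v|^2 .
\end{aligned}$$
Add these and use $2T=\hat E-E$. ∎

At a pole of $V$ of type (1), we have $\nabla v=2r^{-1}\partial_r+O(1)$ and $\hat E=O(r^{-1})$. So the outward flux of $\Xi$ through small spheres about the pole tends to $-8\cdot2\pi^2=-16\pi^2$. If $V$ is a positive combination of Green functions with $m$ distinct poles, the divergence theorem gives
$$\int_M|\mathrm{Ric}(V^2g)|^2=32\pi^2m-2\sigma. \tag{2}$$
The $L^2$ norm of a covariant 2-tensor is the same in all conformal metrics.

Fix $p\in M$ and set
$$N=M\setminus\{p\},\qquad h=G_p^2\,g .$$
This metric is complete and scalar-flat. By (1), in inverted normal coordinates $y$ it is Euclidean up to $O(|y|^{-1})$, and $\nabla^k\mathrm{Rm}=O(|y|^{-3-k})$. Rescaling $g$ rescales $h$ by any constant we wish.

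For a set $Z\subset N$ of $m\ge1$ points, define
$$U=\sum_{z\in Z}\frac{G_z}{G_p(z)\,G_p},\qquad u=-\log U .$$
*From now on all geometric quantities refer to $h$, unless stated otherwise.* By conformal covariance of $L$,
$$-\Delta U=4\pi^2\sum_{z\in Z}\delta_z .$$
Also $U\sim\operatorname{dist}(z,\cdot)^{-2}$ near each $z\in Z$, and $U\to0$ at infinity. Thus $u:N\setminus Z\to\mathbb R$ is proper. Put
$$S=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2h .$$
Since $\mathrm{Ric}(U^2h)=\mathrm{Ric}+2S$, formula (2) for $V=G_p$ and for $V=UG_p$ gives
$$\int_N|\mathrm{Ric}|^2=32\pi^2-2\sigma,\qquad \int_N|S|^2\le32\pi^2m-2\sigma. \tag{3}$$

**Lemma 2.** *Compactly supported Lipschitz functions on $N$ satisfy $\sqrt{24\sigma}\,\|\varphi\|_4^2\le6\|\nabla\varphi\|_2^2$. Moreover, with $C$ universal,*
$$\operatorname{vol}\{U\ge t\}\le Cm^2\sigma^{-1}t^{-2}\qquad(t>0). \tag{4}$$

*Proof.* Work first on $(M,g)$, scaled to unit volume, and let $2<s<4$. By Rellich's theorem, $\int(6|\nabla f|^2+Rf^2)$ attains its minimum $\mu>0$ on $\{\|f\|_s=1\}$. The minimizer can be taken smooth and positive, and it solves $6Lf=\mu f^{s-1}$ [LP, §4]. The metric $f^2g$ has scalar curvature $\mu f^{s-4}$, so
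$$24\sigma\le\int R_{f^2g}^2\,dv_{f^2g}=\mu^2\int f^{2s-4}dv_g\le\mu^2,$$
because $0<2s-4<s$. Letting $s\to4$ gives
$$\sqrt{24\sigma}\,\|\varphi\|_4^2\le\int(6|\nabla\varphi|^2+R\varphi^2).$$
This inequality is conformally invariant, which proves the first claim.

On every regular level of $U$ we have $\int|\nabla U|=4\pi^2m$. By the coarea formula, $\varphi=\min\{(U-t)_+,t\}$ has $\|\nabla\varphi\|_2^2=4\pi^2mt$. Since $\|\varphi\|_4^2\ge t^2\operatorname{vol}\{U\ge2t\}^{1/2}$, (4) follows. ∎

Suppose now that $g$ is Bach-flat. Then so is $h$, and for a scalar-flat metric the Bach equation reads
$$\Delta\mathrm{Ric}=\mathrm{Rm}*\mathrm{Ric}. \tag{5}$$

If $h$ is flat, then $N=\mathbb R^4$, because its asymptotic volume ratio is $1$. In that case $M$ is simply connected and $W=0$. By Kuiper's theorem [Ku], a closed simply connected locally conformally flat manifold is conformally the round sphere. **So we assume from now on that $h$ is not flat.**

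## 3. Proof of Theorem A

Write $\sigma=(1-\varepsilon)16\pi^2$. By (3), $\varepsilon\ge0$. We must bound $\varepsilon$ below by a universal positive constant, so we may assume $\varepsilon\le\frac12$. In this section all constants are universal.

The function
$$F=|\mathrm{Rm}|^2+|\nabla\mathrm{Ric}|^2$$
tends to zero at infinity. Rescale $h$ so that $\max F=1$, choose $q$ with $F(q)=1$, and take $Z=\{q\}$. Multiplying (5) by $\mathrm{Ric}$ and integrating by parts gives $\int|\nabla \mathrm{Ric}|^2\le C\int|\mathrm{Ric}|^2$. Together with (3), this yields
$$\int_N|\mathrm{Ric}|^2+|\nabla\mathrm{Ric}|^2+|S|^2\le C\varepsilon. \tag{6}$$
Let $\Omega_a=\{a\le u\le a+1\}$. We estimate $\int_{\Omega_a}F|\nabla u|^2$ from both sides.

**Step 1: the lower bound.** On any manifold, $\Delta\mathrm{Rm}$ is a linear expression in $\nabla^2\mathrm{Ric}$ plus $\mathrm{Rm}*\mathrm{Rm}$. Differentiating (5) gives $\Delta\nabla\mathrm{Ric}=\mathrm{Rm}*\nabla\mathrm{Rm}$. Since $F\le1$,
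$$\tfrac12\Delta F\ge|\nabla\mathrm{Rm}|^2+|\nabla^2\mathrm{Ric}|^2-C\big(|\nabla\mathrm{Rm}|+|\nabla^2\mathrm{Ric}|+1\big)\ge-C .$$
By (4), $\int(U-t)_+\le C/t$. So for each regular value $t$, Green's formula gives
$$\int_{\{U=t\}}F|\nabla U|=4\pi^2F(q)+\int_{\{U>t\}}(U-t)\Delta F\ge4\pi^2-\frac Ct .$$
Equivalently, $\int_{\{u=s\}}F|\nabla u|\ge e^s(4\pi^2-Ce^s)$ for almost every $s$. By the coarea formula, there is a universal number $a_*$ such that
$$\int_{\Omega_{a_*}}F|\nabla u|^2\ge2\pi^2e^{a_*}. \tag{7}$$

**Step 2: an $L^4$ bound for $\nabla u$.** Apply Lemma 1 to $h$ and $U$. Here
$$\Xi=2(\mathrm{Ric}+S)\nabla u-|\nabla u|^2\nabla u,\qquad \operatorname{div}\Xi\ge-\tfrac12|\mathrm{Ric}|^2 .$$
The flux of $\Xi$ out of a regular sublevel set $\{u\le s\}$ is therefore at least $-16\pi^2-\frac12\int|\mathrm{Ric}|^2\ge-32\pi^2$. Integrating over $s\in[a,a+1]$ gives
$$\int_{\Omega_a}|\nabla u|^4\le32\pi^2+2\|\mathrm{Ric}+S\|_2\Big(\int_{\Omega_a}|\nabla u|^4\Big)^{1/2}.$$
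Hence
$$\int_{\Omega_a}|\nabla u|^4\le C\qquad\text{for every }a. \tag{8}$$

**Step 3: the upper bound.** Let $K_{ijk}=(\nabla_i\nabla_j-\nabla_j\nabla_i)u_k=R_{ijkl}u_l$. Differentiate the definition of $S$ and substitute $u_{ik}=S_{ik}-u_iu_k+\frac12|\nabla u|^2h_{ik}$. The terms cubic in $\nabla u$ cancel, leaving
$$K_{ijk}=\nabla_iS_{jk}-\nabla_jS_{ik}+u_iS_{jk}-u_jS_{ik}+S_{il}u_lh_{jk}-S_{jl}u_lh_{ik}. \tag{9}$$

Let $\chi=\chi(u)\in[0,1]$ be a cutoff equal to $1$ on $\Omega_a$, supported in $\Omega'=\{a-1\le u\le a+2\}$, with $|\chi'|\le2$. By the Bianchi identity, $|\nabla_iR_{ijkl}|\le C|\nabla\mathrm{Ric}|$. Using $F\le1$, we get
$$|\nabla_i(\chi K_{ijk})|\le C\big(|\nabla\mathrm{Ric}||\nabla u|+|\nabla^2u|+|\nabla u|^2\big)\le C\big(|\nabla\mathrm{Ric}|+|S|+|\nabla u|^2\big).$$
Multiply (9) by $\chi K_{ijk}$ and integrate by parts. By (6) and (8),
$$\int_{\Omega_a}|K|^2\le C\int_{\Omega'}|S|\big(|\nabla\mathrm{Ric}|+|S|+|\nabla u|^2\big)\le C\sqrt\varepsilon. \tag{10}$$

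In dimension four, every unit vector $\nu$ satisfies
$$|\mathrm{Rm}|\le C\big(|\mathrm{Rm}(\cdot,\cdot,\cdot,\nu)|+|\mathrm{Ric}|\big).$$
Indeed, the right side is a norm on algebraic curvature tensors. If it vanishes, then $\mathrm{Rm}$ is a Ricci-flat curvature tensor on the three-dimensional space $\nu^\perp$, and so is zero. Using $F\le1$ again,
$$F|\nabla u|^2\le C|K|^2+C\big(|\mathrm{Ric}|+|\nabla\mathrm{Ric}|\big)|\nabla u|^2 .$$
Now (6), (8), (10) and Cauchy–Schwarz give
$$\int_{\Omega_a}F|\nabla u|^2\le C\sqrt\varepsilon\qquad\text{for every }a .$$
Comparing with (7), we obtain $2\pi^2e^{a_*}\le C\sqrt\varepsilon$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Constants $c,C,C_k>0$ now depend on $a_0$ and $\Lambda$. By (3) and the conformal invariance of $\int|W|^2$, we have $\int_N|\mathrm{Rm}|^2\le C$. We use four standard facts.

**(a)** A closed four-manifold with positive Yamabe constant and $\sigma>0$ has $b_1=0$ [Gu]. (If $M$ is not orientable, apply this to its double cover.) So every closed connected two-sided hypersurface separates $M$.

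**(b)** The Sobolev inequality of Lemma 2 implies $\operatorname{vol}B(x,r)\ge cr^4$ for all balls in $N$ [He, Lemma 3.2].

**(c)** If $|\mathrm{Rm}|\le4r^{-2}$ on $B(x,r)$, then on $B(x,r/2)$ we have $\operatorname{inj}\ge cr$ and $|\nabla^k\mathrm{Rm}|\le C_kr^{-2-k}$.

To see this, scale to $r=1$. The injectivity bound follows from (b) and [CGT]. There are then harmonic charts of definite size, in which $h$ is bounded in $W^{2,s}$ for each $s<\infty$ [Pe, Ch. 11]. Interior elliptic estimates, applied alternately to (5) and to $h^{ab}\partial_a\partial_bh_{ij}=-2\mathrm{Ric}_{ij}+Q(h,\partial h)$, bound all derivatives.

**(d)** Say that a family of complete manifolds has *bounded geometry* if it has uniform bounds on all $|\nabla^k\mathrm{Rm}|$ and a uniform positive lower bound on the injectivity radius. Every pointed sequence in such a family subconverges smoothly, together with any functions that are locally uniformly bounded in every $C^k$ (Cheeger–Gromov; see [Pe, Ch. 11]).

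### Step 1: choosing the poles

Let $z_1$ maximize $|\mathrm{Rm}|$. Given $z_1,\dots,z_j$, let $d_j$ be the distance to this set. Stop if $d_j^2|\mathrm{Rm}|\le4$ everywhere. Otherwise let $z_{j+1}$ maximize $d_j^2|\mathrm{Rm}|$, which tends to zero at infinity.

Put $\rho_j=|\mathrm{Rm}(z_j)|^{-1/2}$. For $i<j$ we have $\operatorname{dist}(z_i,z_j)>2\rho_j$. Maximality then gives $|\mathrm{Rm}|\le4\rho_j^{-2}$ on $B(z_j,\rho_j)$. Also $\operatorname{dist}(z_i,z_j)\ge\rho_i$, since otherwise the curvature bound on $B(z_i,\rho_i)$ would give $\rho_i\le2\rho_j<\operatorname{dist}(z_i,z_j)$.

So the balls $B(z_j,\rho_j/2)$ are disjoint. By (b) and (c), each contributes at least $c$ to $\int|\mathrm{Rm}|^2$. The process therefore stops at a set $Z$ of $m\le C$ points.

Use this $Z$ to define $U$, and put $d=\operatorname{dist}(\cdot,Z)$. Then $|\mathrm{Rm}|\le4d^{-2}$. Fact (c), with the Harnack and Schauder estimates for $U$, gives
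$$\operatorname{inj}\ge cd,\qquad|\nabla^k\mathrm{Rm}|\le C_kd^{-2-k},\qquad|\nabla^{k+1}u|\le C_kd^{-1-k}\qquad(k\ge0). \tag{11}$$

Let $\omega=d^2(|\mathrm{Rm}|+|S|)$ and $0<\delta<1$. If $\omega(x)>\delta$, then (11) and (b) show that $B(x,d(x)/2)$ contributes at least $c\delta^6$ to $\int(|\mathrm{Rm}|^2+|S|^2)$. By (3), this integral is at most $C$. Hence
$$\{\omega>\delta\}\ \text{ meets at most }C\delta^{-6}\text{ of the shells }\{2^j\le d\le2^{j+1}\},\ j\in\mathbb Z. \tag{12}$$

### Step 2: $U$ is comparable to $d^{-2}$

We prove that
$$|u-2\log d|\le C_* \tag{13}$$
for a constant $C_*$ depending only on $a_0$ and $\Lambda$.

By (11), $U\ge cU(x)$ on $B(x,d(x)/2)$. Comparing (b) with (4) gives $U\le Cd^{-2}$, which is one half of (13).

For the other half we look at the level sets of $u$. Put $\kappa=\frac12|\nabla u|$ and $\nu=\nabla u/|\nabla u|$. By the definition of $S$, on the regular part of a level set,
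$$\mathrm{II}=\kappa h+\frac{S}{2\kappa},\qquad X\kappa=\tfrac12S(X,\nu)\quad\text{for tangent }X. \tag{14}$$
Define $\bar u(r)=\max_{\{d\le r\}}u$ and $\beta(r)=\bar u(r)-2\log r$.

**Claim.** *There is a universal $\delta_0>0$ such that, if $\omega\le\delta_0$ on $\{r\le d\le22r\}$ and $\beta(2r)\ge\beta(r)$, then $\beta(r)\le\log64$.*

*Proof.* Scale to $r=1$. Then $\bar u(2)>\bar u(1)+1$. Start at a point realizing $\bar u(2)$, and follow a shortest geodesic to $Z$ until $u$ first equals $\bar u(1)$. This takes length at most $1$. By the mean value theorem we pass a point $x$ with
$$d(x)\le2,\qquad u(x)>\bar u(1),\qquad\kappa_0:=\kappa(x)\ge\tfrac12 .$$
The compact level set $\{u=u(x)\}$ lies in $\{d>1\}$. Let $\Sigma$ be the component of its regular part that contains $x$.

Along any curve in $\Sigma$ from $x$ of length at most $20$, we have $|\mathrm{Rm}|+|S|\le\delta_0$. By (14), $|\kappa-\kappa_0|\le10\delta_0$ there. For small $\delta_0$, such curves therefore stay away from critical points and satisfy $\kappa\le2\kappa_0$. By (14) and the Gauss equation, the sectional curvatures of $\Sigma$ along them are at least $\kappa_0^2/4$.

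Thus geodesics of $\Sigma$ from $x$ extend to length $20$, and by Myers' argument none minimizes beyond length $2\pi/\kappa_0\le4\pi<20$. So $\Sigma$ is closed, and these estimates hold on all of it. Bishop's inequality gives $\operatorname{vol}\Sigma\le16\pi^2\kappa_0^{-3}$.

By (a), $\Sigma$ bounds a compact domain in $N$. Hence the positive number $\int_\Sigma|\nabla U|$ is $4\pi^2$ times the number of enclosed poles. It follows that
$$4\pi^2\le\int_\Sigma|\nabla U|=U(x)\int_\Sigma2\kappa\le64\pi^2\kappa_0^{-2}\,U(x)\le256\pi^2U(x).$$
So $\beta(1)<u(x)\le\log64$. ∎

We have $\beta(r)\to0$ as $r\to0$. Integrating $|\nabla u|\le C/d$ along shortest geodesics to $Z$ gives $\beta(2r)\le\beta(r)+C$ for every $r$. By (12) and the Claim, for all but $C$ integers $j$, either $\beta(2^j)\le\log64$ or $\beta(2^{j+1})<\beta(2^j)$. So while the sequence $\beta(2^j)$ exceeds $\log 64$, it can increase at most $C$ times, each time by at most $C$. Hence $\sup_j\beta(2^j)\le C$, which proves (13).

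### Step 3: most level sets are almost round

Give $N\setminus Z$ the complete metric $h^*=Uh$. By (11) and (13), it has bounded geometry, and all derivatives of $u$ are bounded in it. By (4), each slab $\{a\le u\le a+1\}$ has $h^*$-volume at most $C$.

Call $s\in\mathbb R$ *good* if $\omega\le\delta$ on $\{|u-s|\le2C_*+1\}$. By (12) and (13), the other values are covered by $C\delta^{-6}$ unit intervals. In the rest of this step, $\delta$ is small and the constants do not depend on it.

Put $b=e^{u/2}$, so that $b$ is comparable to $d$ and $|\nabla b|=b\kappa=\frac12|du|_{h^*}$. The definition of $S$ gives
$$\nabla|\nabla b|^2=b\,S(\nabla b),\qquad\text{hence}\qquad\big|\nabla|\nabla b|\big|\le\tfrac12b|S|. \tag{15}$$

Suppose $u(x)=s$ is good. Follow a shortest $h$-geodesic from $x$ to $Z$ until $u$ first equals $s-1$. By (13), this segment has length at most $Cb(x)$ and stays in $\{s-1\le u\le s+2C_*\}$. Since $b$ drops by a fixed fraction, $|\nabla b|\ge c$ somewhere on it. By (15), $|\nabla b|$ varies by at most $C\delta$ along it. So $c\le|\nabla b|\le C$ on every good level.

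Each component $\Sigma$ of a good level, with the metric induced by $h^*$, is therefore a closed three-manifold of bounded geometry. By (14), its sectional curvatures are $|\nabla b|^2+O(\delta)$. Myers' theorem bounds its diameter. Then (15) shows that its curvatures are within $C\delta$ of a single constant in $[c,C]$.

### Step 4: gluing

By (d), as $\delta\to0$ these manifolds $\Sigma$ subconverge, up to scale, to spherical space forms $S^3/\Gamma$ with $|\Gamma|\le C$. Up to isometry there is a finite list of such space forms $(P,g_P)$.

A *marking* of a three-manifold $(\Sigma,\gamma)$ is a diffeomorphism $\psi:P\to\Sigma$, with $P$ in the list, such that
$$\|\lambda\psi^*\gamma-g_P\|_{C^2}<\theta\qquad\text{for some constant }\lambda>0 .$$
Fix $\theta$ so small that, for any two markings $\psi,\psi'$ of the same metric, $\psi^{-1}\psi'$ is isotopic to an isometry. This is possible because, by Arzelà–Ascoli, such maps subconverge in $C^1$ to isometries as $\theta\to0$. Then fix $\delta$ so small that every component of a good level has a marking, as does every smooth limit of such components.

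Let $[s,t]$ consist of good values. The flow of $\nabla u/|\nabla u|^2$ identifies each component of $u^{-1}[s,t]$ with a *tube* $\Sigma\times[s,t]$. A marking of one slice is also a marking of all nearby slices. Subdividing $[s,t]$, we obtain:

$(*)$ *In terms of any markings of the two ends of a tube, the flow map between the ends is isotopic to an isometry of $P$.*

Suppose now that $M_1,M_2,\dots$ satisfy the hypotheses and are pairwise non-diffeomorphic. On each $M_i$, extend $u$ by $-\infty$ on $Z$ and by $+\infty$ at $p$. Cover the values that are not good by at most $C$ disjoint compact intervals, with good endpoints and lengths in $[1,C]$. Add the two intervals $[-\infty,-T_i]$ and $[T_i,\infty]$, with $T_i$ large. Let $B_i\subset M_i$ be the preimage of all these intervals. The rest of $M_i$ consists of tubes.

After passing to a subsequence, the $B_i$ can be identified with one compact manifold $B$ in such a way that the metrics on $\partial B$ converge smoothly:

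* Over the bounded intervals this follows from (d) and Step 3. The slabs have bounded geometry, their unit neighbourhoods have bounded volume, and $|du|_{h^*}\ge c$ on their boundaries.
* Over the two unbounded intervals it follows from (1). For $T_i$ large enough, the preimage consists of $m+1$ nearly round coordinate balls, centred at $p$ and at the points of $Z$.

Fix a marking of each component of $\partial B$ for the limit metric. It is also a marking for all large $i$. By $(*)$, $M_i$ is obtained from $B$ by gluing its boundary components in pairs, by maps isotopic to isometries in these fixed markings.

There are finitely many pairings, and each compact group $\operatorname{Isom}(P)$ has finitely many components. Isotopic gluing maps give diffeomorphic manifolds. So two of the $M_i$ are diffeomorphic, a contradiction. This proves Theorem B. ∎
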